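\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{innerrep}{Theorem}
\newenvironment{repthm}[1]{\renewcommand\theinnerrep{#1}\innerrep}{\endinnerrep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\des}{\operatorname{des}}

\title{\textbf{A substitution identity for stack-sorting preimages and the failure of Defant's real-rootedness conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

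\begin{document}
\maketitle

\begin{abstract}
For a permutation $\pi$, let $D_\pi(x)$ count the preimages of $\pi$ under West's stack-sorting map by descents. Defant conjectured that $D_\pi(x)$ is always real-rooted, and he recently proved that it is ultra-log-concave. We disprove the conjecture with an explicit permutation of size $248$. We then show that the zeros of the polynomials $D_\pi(x)$ are dense in the complex plane. Both results come from an identity that replaces an autonomous factor of $\pi$ by decreasing runs, analogous to Nguyen's identity for poset associahedra. The same density statement holds for the $h$-polynomials of Chapoton's arbors.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The \textit{stack-sorting map} $s$ was introduced by West in \cite{West}. It fixes the empty word, and it sends a word $LmR$ with distinct letters and largest letter $m$ to $s(L)s(R)m$. For $\pi\in\SSS_n$, we study the descent polynomial of the preimages of $\pi$,
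\[ D_\pi(x)=\sum_{w\in s^{-1}(\pi)}x^{\des(w)}. \]
For the identity permutation, this is the Narayana polynomial $N_n(x)$. Summing over all $\pi\in\SSS_n$ gives the Eulerian polynomial, and certain partial sums are $h$-polynomials of poset associahedra (see \cite{NS}).

B\'ona \cite{Bona} proved that $D_\pi(x)$ is symmetric and unimodal, and Br\"and\'en \cite{Branden} proved that it is $\gamma$-nonnegative. In \cite{Counting}, Defant conjectured that $D_\pi(x)$ is real-rooted for every $\pi$ in the image of $s$. He later restated the conjecture in terms of sums of products of Narayana polynomials over the lattice points of binary nestohedra \cite{Fertilitopes}. The strongest result in its direction is \cite[Theorem 1.1]{Logconcave}, which says that $D_\pi(x)$ is ultra-log-concave of order $n-1$. In other words, $D_\pi(x)$ satisfies the Newton inequalities that the conjecture predicts.

In this paper, we show that the conjecture is false.

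\begin{repthm}{\ref{thm:example}}
Let $\pi\in\SSS_{248}$ be the permutation
\[ 147,148,\ 145,146,\ \ldots,\ 49,50,\quad 149,150,\ldots,198,\quad 48,47,\ldots,1,\quad 199,200,\ldots,248. \]
Then $D_\pi(x)$ has four non-real zeros.
\end{repthm}

The proof can be checked by hand. We do not claim that $248$ is the smallest possible size. Our second theorem shows that the conjecture cannot be repaired by replacing the real line with a sector, a half-plane, or any other proper closed set.

\begin{repthm}{\ref{thm:dense}}
As $\pi$ ranges over the permutations in the image of $s$, the zeros of $D_\pi(x)$ form a dense subset of $\CC$.
\end{repthm}

Our method has a parallel for poset associahedra. In \cite{Nguyen}, Nguyen expresses the $h$-polynomial for a poset with an autonomous chain through the posets in which this chain is replaced by antichains. One step of his proof contracts the maximal tubes inside the chain. A similar contraction applies to the decreasing trees with postorder $\pi$. Contracting the maximal subtrees inside an autonomous factor $S$ of $\pi$ gives an identity
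\[ D_\pi(x)=\sum_{k=1}^{|S|}D_{S,k}(x)\,D_{\pi_k}(x), \]
where $\pi_k$ is obtained by replacing $S$ by a decreasing run of length $k$, and $D_{S,k}(x)$ depends only on $S$ (Theorem \ref{thm:substitution}). Repeated substitution gives an exact formula for a four-parameter family of permutations. When two of the parameters are large, this formula approaches a binomial expansion with its first terms removed. That such truncations destroy real-rootedness is well known; compare the discussion of truncations in \cite{BBL}.

The paper is organized as follows. Section \ref{sec:prelim} sets up the notation for permutations, forests and polynomials. In Section \ref{sec:main}, we state the exact formula, Proposition \ref{prop:formula}, and deduce both theorems from it. Section \ref{sec:proof} proves the substitution identity and then the formula. Section \ref{sec:cor} collects some consequences, including a counterpart of Nguyen's identity with type B Narayana polynomials, and proves the density theorem for arbors.

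\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations}\label{subsec:perm}

We identify a word of distinct integers with the permutation that has the same relative order. A \textit{factor} of a word is a subword in consecutive positions. We write
\[ \iota_m=12\cdots m \qquad\text{and}\qquad \delta_k=k\cdots 21, \]
and both are empty when the index is $0$. The \textit{direct sum} $\sigma\oplus\tau$ is the concatenation of $\sigma$ and $\tau$ with all letters of $\tau$ made larger than those of $\sigma$. In the \textit{skew sum} $\sigma\ominus\tau$, they are made smaller instead. For example, $(12\ominus12)\oplus\iota_2=341256$.

\subsection{Trees and forests}\label{subsec:trees}

A \textit{decreasing binary tree} is a rooted tree labeled by distinct integers, in which every vertex has at most one left child and at most one right child, and children are smaller than their parents. Its \textit{inorder} reads the left subtree, then the root, then the right subtree. Its \textit{postorder} reads the left subtree, then the right subtree, then the root.

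The inorder is a bijection from decreasing binary trees on $\{1,\ldots,n\}$ to $\SSS_n$. Under this bijection, the postorder of the tree of $w$ is $s(w)$, and the descents of $w$ correspond to the vertices with a right child. These standard facts follow by induction from the decomposition $w=LnR$; see \cite[Section 2.1]{Logconcave}.

The postorder does not see whether an only child is a left or a right child, so it is convenient to forget this information.

\begin{definition}\label{def:forest}
From now on, a \textit{tree} is a rooted tree labeled by distinct integers, in which children are smaller than their parents and every vertex has no child, one child, or an ordered pair of children. Vertices with two children are \textit{binary}. A \textit{forest} is a sequence of trees with disjoint labels, and its postorder is the concatenation of their postorders. We denote by $\FF_k(\pi)$ the set of forests that have $k$ trees and postorder $\pi$.
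\end{definition}

Two properties of the postorder will be used. First, the subtree rooted at a letter $a$ occupies a factor that ends in $a$, and its other letters are smaller than $a$. Second, as a consequence, a letter is a leaf if it comes first or directly follows a larger letter.

\subsection{Polynomials}\label{subsec:poly}

For $\pi\in\SSS_n$, we define
\[ \Gamma_{\pi,k}(t)=\sum_{F\in\FF_k(\pi)}t^{\#\{\text{binary vertices of }F\}}
\qquad\text{and}\qquad
\Phi_\pi(u)=\sum_{k=1}^n\Gamma_{\pi,k}(t)\,u^k. \]
We call $\Phi_\pi(u)$ the \textit{profile} of $\pi$, and we abbreviate $\Gamma_{\pi,1}$ to $\Gamma_\pi$. For example,
\begin{align*}
\Phi_{12}(u)&=u+u^2,\\
\Phi_{123}(u)&=(1+t)u+2u^2+u^3,\\
\Phi_{\delta_k}(u)&=u^k.
\end{align*}
A forest in $\FF_k(\pi)$ with $j$ binary vertices has $n-k-2j$ vertices with one child. Choosing a side for each only child, we see that
\begin{equation}\label{eqn:Dk}
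D_{\pi,k}(x):=(1+x)^{n-k}\,\Gamma_{\pi,k}\!\left(\frac{x}{(1+x)^2}\right)
\end{equation}
counts sequences of $k$ decreasing binary trees with postorder $\pi$ by the number of right children. In particular,
\begin{equation}\label{eqn:gamma}
D_\pi(x)=(1+x)^{n-1}\,\Gamma_\pi\!\left(\frac{x}{(1+x)^2}\right),
\end{equation}
which is the $\gamma$-expansion of \cite{Branden}. Thus, each zero $t_0\neq0$ of $\Gamma_\pi$ gives two zeros of $D_\pi$, namely the solutions of $x=t_0(1+x)^2$. They are non-real if $t_0$ is non-real, and real if $t_0<0$.

Next, for $m\geq0$ and any integer $e$, let
\[ T_{m,e}=[v^e]\,(1+v+tv^2)^m. \]
This is a polynomial in $t$, and it is $0$ when $e<0$. For example,
\[ T_{m,0}=1,\qquad T_{m,1}=m,\qquad T_{m,2}=\binom m2+mt,\qquad T_{m,3}=\binom m3+m(m-1)t. \]
Finally, for $b\geq1$ and $c\geq0$, we define the \textit{truncated binomial polynomial}
\[ P_{b,c}(y)=\sum_{e=b}^{b+c}\binom{b+c}{e}y^e. \]
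For example, $P_{1,2}(y)=y(y^2+3y+3)$, which is not real-rooted.

\section{The main theorems}\label{sec:main}

We restate our two main results.

\begin{thm}\label{thm:example}
Let $\pi\in\SSS_{248}$ be the permutation
\[ 147,148,\ 145,146,\ \ldots,\ 49,50,\quad 149,150,\ldots,198,\quad 48,47,\ldots,1,\quad 199,200,\ldots,248. \]
Then $D_\pi(x)$ has four non-real zeros.
\end{thm}

\begin{thm}\label{thm:dense}
As $\pi$ ranges over the permutations in the image of $s$, the zeros of $D_\pi(x)$ form a dense subset of $\CC$.
\end{thm}

One family of permutations is enough for both. For $p,b\geq1$ and $r,c\geq0$, let $\kappa_p=12\ominus\cdots\ominus12$ be the skew sum of $p$ copies of $12$, and set
\[ \pi(p,r;b,c)=\bigl((\kappa_p\oplus\iota_{p+b-1})\ominus\delta_r\bigr)\oplus\iota_{r+c}. \]
This permutation has size $3p+2r+b+c-1$. The permutation in Theorem \ref{thm:example} is $\pi(50,48;1,2)$. We will deduce both theorems from the next proposition, whose proof occupies Section \ref{sec:proof}.

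\begin{prop}\label{prop:formula}
Let $\pi=\pi(p,r;b,c)$, and for each integer $e$ let
\[ A_e=[v^e]\,(1+tv)^p(1+v+tv^2)^{p+b-1}. \]
Then
\begin{equation}\label{eqn:formula}
\Gamma_\pi(t)=t^{p+r-1}\sum_{j=1}^{c+1}\bigl(A_{b-1+j}-t^jA_{b-1-j}\bigr)\bigl(T_{r+c,\,c+1-j}-t\,T_{r+c,\,c-1-j}\bigr).
\end{equation}
\end{prop}

\begin{example}\label{ex:small}
We have $\pi(2,0;1,0)=341256$. Here (\ref{eqn:formula}) gives $\Gamma_\pi(t)=tA_1=2t+2t^2$. Hence $D_\pi(x)=2x(1+x)^3+2x^2(1+x)$, and $\pi$ has $20$ preimages.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $p=50$, $r=48$, $b=1$ and $c=2$. Expanding $(1+tv)^{50}(1+v+tv^2)^{50}$ gives
\begin{align*}
A_1&=50+50t,\\
A_2&=1225+2550t+1225t^2,\\
A_3&=19600+63700t+63750t^2+19600t^3.
\end{align*}
Since $T_{50,2}-tT_{50,0}=1225+49t$, equation (\ref{eqn:formula}) reads
\[ \Gamma_\pi(t)=t^{97}\bigl((1225+49t)A_1+50A_2+A_3\bigr)=50\,t^{97}f(t), \]
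where
\[ f(t)=392t^3+2549t^2+5098t+2842. \]
If the zeros $t_1,t_2,t_3$ of $f$ were all real, then at every other real $t$ we would have
\[ f'(t)^2-f(t)f''(t)=f(t)^2\sum_{i=1}^3\frac1{(t-t_i)^2}>0. \]
However, $f(-3)=-95$, $f'(-3)=388$ and $f''(-3)=-1958$, so
\[ f'(-3)^2-f(-3)f''(-3)=150544-186010<0. \]
Therefore $f$ has two non-real zeros. By (\ref{eqn:gamma}), they give four non-real zeros of
\[ D_\pi(x)=50x^{97}(1+x)^{47}\bigl(2842(1+x)^6+5098x(1+x)^4+2549x^2(1+x)^2+392x^3\bigr).\qedhere \]
\end{proof}

Theorem \ref{thm:dense} needs two lemmas. The first identifies the limit of (\ref{eqn:formula}).

\begin{lemma}\label{lem:limit}
Fix positive integers $b,c,\alpha,\beta$. For $L\geq1$, let $\pi=\pi(\alpha L,\beta L;b,c)$ and
\[ G_L(t)=\frac{\Gamma_\pi(t)}{L^{b+c}\,t^{\alpha L+\beta L-1}}. \]
Then $G_L$ is a polynomial of degree at most $b+c$, and, coefficient by coefficient,
\[ \lim_{L\to\infty}G_L(t)=\frac{\beta^{b+c}}{(b+c)!}\,P_{b,c}\!\left(\frac\alpha\beta(1+t)\right). \]
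\end{lemma}

\begin{proof}
Since $\deg A_e\leq e$ and $\deg T_{m,e}\leq e/2$, each summand in (\ref{eqn:formula}) has degree at most $b+c$. This proves the first claim.

Fix $e\geq0$. By the multinomial theorem,
\[ T_{m,e}=\sum_{0\leq i\leq e/2}\frac{m(m-1)\cdots(m-e+i+1)}{i!\,(e-2i)!}\,t^i. \]
The $i$th term has degree $e-i$ in $m$, so $T_{m,e}/m^e\to1/e!$ as $m\to\infty$. With $p=\alpha L$ and $r=\beta L$, we get
\[ \frac{T_{r+c,e}}{L^e}\to\frac{\beta^e}{e!}
\qquad\text{and}\qquad
\frac{A_e}{L^e}=\frac1{L^e}\sum_{i=0}^e\binom pi t^i\,T_{p+b-1,e-i}\to\frac{\alpha^e(1+t)^e}{e!}. \]
In particular, the two subtracted terms in (\ref{eqn:formula}) are of lower order in $L$ than the terms from which they are subtracted. Writing $e=b-1+j$, we obtain
\[ \lim_{L\to\infty}G_L(t)=\sum_{e=b}^{b+c}\frac{\alpha^e(1+t)^e}{e!}\cdot\frac{\beta^{b+c-e}}{(b+c-e)!}, \]
which is the stated limit.
\end{proof}

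The second lemma says that the zeros of truncated binomial polynomials come arbitrarily close to every direction. It is proved in Section \ref{subsec:directions}.

\begin{lemma}\label{lem:directions}
Let $Y$ be the set of all products $\rho y$, where $\rho$ is a positive rational number and $y\neq0$ is a zero of $P_{b,c}$ for some $b,c\geq1$. Then $Y$ is dense in $\CC$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\rho y\in Y$, and write $\rho=\beta/\alpha$ with positive integers $\alpha$ and $\beta$. Then $-1+\rho y$ is a zero of the limit in Lemma \ref{lem:limit}. The degrees are bounded and the limit is not identically zero. By Hurwitz's theorem, $-1+\rho y$ is therefore a limit of zeros of nonzero polynomials $\Gamma_\pi$. By Lemma \ref{lem:directions}, the zeros of these polynomials are dense in $\CC$.

Now let $O\subseteq\CC\setminus\{-1\}$ be a nonempty open set. Its image under the nonconstant holomorphic map $x\mapsto x/(1+x)^2$ is open, so it contains a zero of some nonzero $\Gamma_\pi$. By (\ref{eqn:gamma}), this $\pi$ is in the image of $s$, and $O$ contains a zero of $D_\pi$.
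\end{proof}

\subsection{Proof of Lemma \ref{lem:directions}}\label{subsec:directions}

We pass to the partial sums of the exponential series,
\[ E_c(z)=\sum_{i=0}^c\frac{z^i}{i!}. \]
The fact we need about them is a weak form of a theorem of Szeg\H{o} \cite{Szego}, and we include its short proof.

\begin{proof}[Proof of Lemma \ref{lem:directions}]
Suppose that $Y$ is not dense. Its closure is invariant under multiplication by positive real numbers. Hence there is a convex open sector $U$, with vertex at $0$, such that $1/z\notin Y$ for all $z\in U$.

Fix $c\geq1$, and let $R=b+c$. The polynomial
\[ \left(\frac zR\right)^{R}P_{b,c}\!\left(\frac Rz\right)=\sum_{i=0}^c\binom Ri\frac{z^i}{R^i} \]
has no zero in $U$, and it tends to $E_c(z)$ as $b\to\infty$. By Hurwitz's theorem, $E_c$ has no zero in $U$. Since $U$ is simply connected and invariant under scaling, we can choose a holomorphic function $g_c$ on $U$ with $g_c(z)^c=E_c(cz)$. We have $|g_c(z)|\leq\exp|z|$. By Montel's theorem, a subsequence of $(g_c)$ converges locally uniformly to a holomorphic function $g$ on $U$.

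We compute $|g|$ in two regions. If $|z|<1/5$, then
\[ |\exp(cz)-E_c(cz)|\leq|z|^c\sum_{i>c}\frac{c^i}{i!}\leq\frac{\exp(c)}{5^c}
\qquad\text{and}\qquad |\exp(cz)|\geq\exp(-c/5). \]
As $\exp(6/5)<5$, it follows that $E_c(cz)/\exp(cz)\to1$. Thus $|g(z)|=|\exp(z)|$ on a nonempty open subset of $U$. The holomorphic function $g(z)\exp(-z)$ is then constant, so this equality holds on all of $U$.

If $|z|>3$, then
\[ E_c(cz)=\frac{(cz)^c}{c!}\left(1+\sum_{i=1}^c\frac{c(c-1)\cdots(c-i+1)}{(cz)^i}\right), \]
and the sum over $i$ has absolute value at most $1/2$. Since $(c^c/c!)^{1/c}\to\exp(1)$, we get $|g(z)|=\exp(1)|z|$. Therefore $\operatorname{Re}z=1+\log|z|$ for all $z\in U$ with $|z|>3$. This cannot hold along a ray, and we have a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:formula}}\label{sec:proof}

We begin with the analogue of an autonomous subposet.

\begin{definition}\label{def:autonomous}
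A nonempty factor $S$ of a permutation $\pi$ is \textit{autonomous} if
\begin{itemize}
\item every letter outside $S$ is either larger than all letters of $S$ or smaller than all of them, and
\item the letter directly before $S$, if there is one, is larger than the letters of $S$.
\end{itemize}
For $k\geq1$, let $\pi_k$ be the permutation obtained by replacing $S$ by a decreasing run of $k$ letters, each of which compares with the letters outside $S$ as the letters of $S$ do.
\end{definition}

The permutations $\pi_k$ play the role of the posets with antichains in \cite[Theorem 3.1]{Nguyen}. The contraction in the next proof resembles the contraction of maximal tubes in \cite[Section 3]{Nguyen}. Keeping track of the number of unfinished pieces of a tree is also the basis of the forest recurrence in \cite{Logconcave}.

\begin{thm}\label{thm:substitution}
Let $S$ be an autonomous factor of $\pi$. Then
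\begin{equation}\label{eqn:substitution}
\Phi_\pi(u)=\sum_{k=1}^{|S|}\Gamma_{S,k}(t)\,\Phi_{\pi_k}(u)
\qquad\text{and}\qquad
D_\pi(x)=\sum_{k=1}^{|S|}D_{S,k}(x)\,D_{\pi_k}(x).
\end{equation}
\end{thm}

\begin{proof}
For each $j$, we give a bijection between
\begin{itemize}
\item forests $F\in\FF_j(\pi)$, and
\item pairs $(F',F'')$ with $F'\in\FF_k(S)$ and $F''\in\FF_j(\pi_k)$ for some $k$.
\end{itemize}

Let $F\in\FF_j(\pi)$ and $a\in S$. The subtree rooted at $a$ occupies a factor ending in $a$. This factor cannot contain the letter directly before $S$, because that letter is larger than $a$. Hence the subtree lies inside $S$. It follows that the maximal subtrees rooted in $S$ partition $S$ into consecutive factors. Read from left to right, they form a forest $F'\in\FF_k(S)$ for some $k$.

Contract each of these $k$ subtrees to a leaf, and label the new leaves, from left to right, by the decreasing run of $\pi_k$. If a new leaf has a parent, then this parent is outside $S$ and is larger than some letter of $S$. By autonomy, it is larger than the whole run. Thus the result is a forest $F''\in\FF_j(\pi_k)$.

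Conversely, take a pair $(F',F'')$. Each letter of the decreasing run comes first in $\pi_k$ or directly follows a larger letter, so it is a leaf of $F''$. Replace the $i$th of these leaves by the $i$th tree of $F'$. The result has postorder $\pi$, and by autonomy its children are still smaller than their parents. The two constructions are inverse to each other.

The binary vertices of $F$ are those of $F'$ together with those of $F''$, which proves the first identity. For the second, take the coefficient of $u$ and use (\ref{eqn:Dk}) and (\ref{eqn:gamma}), noting that $\pi_k$ has size $|\pi|-|S|+k$.
\end{proof}

\begin{example}
The factor $S=34$ of $\pi=341256$ is autonomous and has profile $u+u^2$. We have $\pi_1=31245$ and $\pi_2=431256$, with $\Gamma_{\pi_1}=2t+t^2$ and $\Gamma_{\pi_2}=t^2$. Their sum is $2t+2t^2$, in agreement with Example \ref{ex:small}.
\end{example}

\begin{lemma}\label{lem:product}
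For nonempty permutations $\sigma$ and $\tau$, we have $\Phi_{\sigma\ominus\tau}(u)=\Phi_\sigma(u)\Phi_\tau(u)$.
\end{lemma}

\begin{proof}
Both $\sigma$ and $\tau$ are autonomous factors of $\sigma\ominus\tau$. Apply Theorem \ref{thm:substitution} to each in turn, and note that $\delta_j\ominus\delta_k=\delta_{j+k}$ has profile $u^{j+k}$.
\end{proof}

After substitution, only permutations of the form $\delta_k\oplus\iota_m$ will remain. Their profiles are given by the reflection principle.

\begin{lemma}\label{lem:broom}
For $j,k\geq1$ and $m\geq0$,
\[ \Gamma_{\delta_k\oplus\iota_m,\,j}(t)=t^{k-j}\bigl(T_{m,\,m+j-k}-t^j\,T_{m,\,m-j-k}\bigr). \]
\end{lemma}

\begin{proof}
We build a forest with postorder $\delta_k\oplus\iota_m$ from left to right. The first $k$ letters are leaves. Each later letter is larger than all earlier letters, and it takes as its children the roots of the last zero, one or two trees built so far. The number of trees changes by $+1$, $0$ or $-1$, and the new vertex is binary in the last case. The only restriction is that the number of trees stays positive. Hence we are counting walks from $k$ to $j$ with $m$ steps in $\{+1,0,-1\}$ that avoid $0$, where each down step has weight $t$.

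Without the restriction, the walks from $k$ to any integer $i$ have total weight
\[ [u^{i-k}]\,(u+1+t/u)^m=t^{k-i}\,T_{m,\,m+i-k}, \]
as one sees by putting $u=tv$. Given a walk from $k$ to $j$ that visits $0$, reflect its part after the first visit. This is a bijection onto the walks from $k$ to $-j$, and it increases the number of down steps by $j$. So the walks from $k$ to $j$ that visit $0$ have total weight $t^{-j}\cdot t^{k+j}\,T_{m,\,m-j-k}$. Subtracting this from the unrestricted weight with $i=j$ gives the lemma.
\end{proof}

We can now assemble the formula.

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Let $m=p+b-1$ and $\sigma=\kappa_p\oplus\iota_m$. By Lemma \ref{lem:product},
\[ \Phi_{\kappa_p}(u)=(u+u^2)^p=\sum_{i=0}^p\binom pi u^{p+i}. \]
The factor $\kappa_p$ of $\sigma$ is autonomous. By Theorem \ref{thm:substitution} and Lemma \ref{lem:broom}, for all $j\geq1$,
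\begin{align*}
\Gamma_{\sigma,j}(t)
&=\sum_{i=0}^p\binom pi t^{p+i-j}\bigl(T_{m,\,b-1+j-i}-t^j\,T_{m,\,b-1-j-i}\bigr)\\
&=t^{p-j}\bigl(A_{b-1+j}-t^jA_{b-1-j}\bigr).
\end{align*}

Next, $\sigma$ is an autonomous factor of $\pi=(\sigma\ominus\delta_r)\oplus\iota_{r+c}$, and replacing it by a decreasing run of length $j$ gives $\pi_j=\delta_{j+r}\oplus\iota_{r+c}$. By Lemma \ref{lem:broom},
\[ \Gamma_{\pi_j}(t)=t^{j+r-1}\bigl(T_{r+c,\,c+1-j}-t\,T_{r+c,\,c-1-j}\bigr), \]
which vanishes for $j>c+1$. Theorem \ref{thm:substitution} gives $\Gamma_\pi=\sum_{j\geq1}\Gamma_{\sigma,j}\Gamma_{\pi_j}$, and this is (\ref{eqn:formula}).
\end{proof}

\section{Further zeros, Narayana polynomials and arbors}\label{sec:cor}

First, counterexamples exist in every large size.

\begin{cor}\label{cor:sizes}
For every $n\geq250$, there is $\pi\in\SSS_n$ such that $D_\pi(x)$ is not real-rooted.
\end{cor}

\begin{proof}
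Let $\sigma$ be the permutation in Theorem \ref{thm:example}, let $\tau=\iota_{n-249}$, and let $\pi=(\sigma\ominus\tau)\oplus1$. In a tree with postorder $\pi$, no subtree below the root can contain letters of both $\sigma$ and $\tau$. So the root is binary, and its two subtrees have postorders $\sigma$ and $\tau$. Hence $D_\pi(x)=xD_\sigma(x)N_{n-249}(x)$.
\end{proof}

Apart from the zeros at $0$ and $-1$, almost all zeros of $D_\pi(x)$ can be non-real.

\begin{cor}\label{cor:few}
For every $k\geq1$, there is a permutation $\pi$ such that $D_\pi(x)$ has $4k$ non-real zeros and only two real zeros other than $0$ and $-1$.
\end{cor}

\begin{proof}
In Lemma \ref{lem:limit}, take $\alpha=\beta=b=1$ and $c=2k$. The limit is a constant multiple of $(t+2)^{2k+1}-1$. This polynomial has simple zeros, and $-1$ is the only real one. Hence, for large $L$, the real polynomial $G_L$ has degree $2k+1$, with $2k$ non-real zeros and one negative zero. Now apply (\ref{eqn:gamma}).
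\end{proof}

Next, we specialize Theorem \ref{thm:substitution} to an increasing factor, which corresponds to the autonomous chain of \cite{Nguyen}. Type B Narayana polynomials appear here as well. With the indexing of that paper, they are
\[ B_m(x)=\sum_{i=0}^{m-1}\binom{m-1}{i}^2x^i. \]
For a permutation $w$ of cycle type $(\lambda_1,\ldots,\lambda_\ell)$, let $\ell_w=\ell$ and $B^+_w(x)=\prod_iB_{\lambda_i+1}(x)$. The empty permutation has $\ell_w=0$ and $B_w^+(x)=1$.

\begin{cor}\label{cor:typeB}
If $S$ is an increasing autonomous factor of $\pi$ of length $n$, then
\[ D_\pi(x)=\sum_{k=1}^n\frac{D_{\pi_k}(x)}{(n-k)!}\sum_{w\in\SSS_{n-k}}k^{\ell_w}B^+_w(x). \]
\end{cor}

\begin{proof}
Let $K=\sum_{m\geq1}D_{\iota_m}(x)z^m$. Removing the root of a tree gives $K=z(1+K)(1+xK)$, and cutting $S$ into $k$ factors gives $D_{S,k}(x)=[z^n]K^k$. By Lagrange inversion, for $m\geq1$,
\[ [z^m]\log\frac Kz=\frac1m[u^m](1+u)^m(1+xu)^m=\frac{B_{m+1}(x)}m. \]
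Thus $(K/z)^k=\exp\bigl(k\sum_{m\geq1}B_{m+1}(x)z^m/m\bigr)$. By the exponential formula, its coefficient of $z^{n-k}$ is
\[ \frac1{(n-k)!}\sum_{w\in\SSS_{n-k}}k^{\ell_w}B_w^+(x). \]
Substitute this into (\ref{eqn:substitution}).
\end{proof}

Finally, we turn to arbors, which were introduced by Chapoton in \cite{Chapoton}. An \textit{arbor} $\tau$ of size $n$ is a rooted tree whose vertices are the blocks of a partition of $\{1,\ldots,n\}$. For a vertex $V$, let $\overline V$ be the union of $V$ and its descendants. The arbor polytope $\mathcal Q_\tau\subseteq\mathbb R^n$ is defined by the inequalities $a_i\geq0$ for all $i$ and $\sum_{i\in\overline V}a_i\leq|\overline V|$ for all $V$. The \textit{$h$-polynomial} $h_\tau(x)$ counts the lattice points of $\mathcal Q_\tau$ by the number of nonzero coordinates.

Athanasiadis and Chapoton \cite{AC} extended this definition from arbors to all preorders and conjectured that the resulting polynomials are real-rooted. Counterexamples among general preorders are known (see \cite{Thawinrak}), but we know of no earlier one that is an arbor. We will use the following theorem of Zhong \cite{Zhong}:
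\begin{equation}\label{eqn:zhong}
h_\tau(x)=(1+x)^n\,\gamma_\tau\!\left(\frac{x}{(1+x)^2}\right),
\end{equation}
where the coefficient of $t^j$ in $\gamma_\tau(t)$ is the number of points of $\mathcal Q_\tau\cap\{0,1,2\}^n$ with coordinate sum $n$ and exactly $j$ coordinates equal to $2$.

\begin{prop}\label{prop:arbors}
The zeros of the $h$-polynomials of arbors are dense in $\CC$.
\end{prop}

\begin{proof}
For $p,r,b,c\geq1$, let $\tau$ be the following arbor. The root has size $c$. Its children are $r$ leaves of size $2$ and one vertex of size $b$. The children of this last vertex are $p$ leaves of size $1$.

A point of $\{0,1,2\}^n$ with coordinate sum $n$ has as many zeros as twos. So we may compute $\gamma_\tau$ by giving the coordinates $0$, $1$ and $2$ the weights $tu$, $1$ and $u^{-1}$. The inequality at a vertex $V$ then says that the total exponent of $u$ over $\overline V$ is nonnegative, and at the root we require this exponent to be $0$. A leaf of size $1$ contributes $1+tu$, and a leaf of size $2$ contributes $1+2t+2tu+t^2u^2$. Therefore
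\[ \gamma_\tau(t)=[u^0]\,(tu+1+u^{-1})^c\,(1+2t+2tu+t^2u^2)^r\,\Bigl[(tu+1+u^{-1})^b(1+tu)^p\Bigr]_{\geq0}, \]
where $[\,\cdot\,]_{\geq0}$ discards the negative powers of $u$.

Fix positive integers $\alpha,\beta$, put $p=\alpha L$ and $r=\beta L$, and let $L\to\infty$. For fixed $e$ and $i$, locally uniformly in $t\neq-1/2$, we have
\begin{align*}
L^{-e}\,[u^e](1+tu)^p&\to\frac{(\alpha t)^e}{e!},\\
L^{-i}\,[u^i]\left(\frac{1+2t+2tu+t^2u^2}{1+2t}\right)^r&\to\frac1{i!}\left(\frac{2\beta t}{1+2t}\right)^i.
\end{align*}
A pair $(e,i)$ contributes to $\gamma_\tau$ only if $e+i\leq b+c$. In the case of equality, the two remaining factors must supply $u^{-b}$ and $u^{-c}$, each with coefficient $1$, and the truncation keeps the term exactly when $e\geq b$. Hence
\[ \frac{\gamma_\tau(t)}{L^{b+c}(1+2t)^r}\to\frac1{(b+c)!}\left(\frac{2\beta t}{1+2t}\right)^{b+c}P_{b,c}\!\left(\frac\alpha\beta\Bigl(t+\frac12\Bigr)\right), \]
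locally uniformly in $t\neq-1/2$. By Hurwitz's theorem, every point of $-\frac12+Y$ is a limit of zeros of polynomials $\gamma_\tau$. These points are dense by Lemma \ref{lem:directions}. The proof now ends like that of Theorem \ref{thm:dense}, with (\ref{eqn:zhong}) in place of (\ref{eqn:gamma}).
\end{proof}

\begin{remark}
The permutation in Theorem \ref{thm:example} has $97$ descents, while the only permutation of size $n$ with no descent has the real-rooted polynomial $N_n(x)$. We do not know the smallest number of descents of a permutation $\pi$ for which $D_\pi(x)$ has a non-real zero.
\end{remark}

\begin{thebibliography}{BBL09}

\bibitem[AC26]{AC} C.~A. Athanasiadis and F.~Chapoton. Polytopes and posets associated to preorders. arXiv:2605.26916, 2026.

\bibitem[BBL09]{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M. Liggett. Negative dependence and the geometry of polynomials. \textit{J. Amer. Math. Soc.}, 22:521--567, 2009.

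\bibitem[B\'on02]{Bona} M.~B\'ona. Symmetry and unimodality in $t$-stack sortable permutations. \textit{J. Combin. Theory Ser. A}, 98:201--209, 2002.

\bibitem[Br\"a08]{Branden} P.~Br\"and\'en. Actions on permutations and unimodality of descent polynomials. \textit{European J. Combin.}, 29:514--531, 2008.

\bibitem[Cha25]{Chapoton} F.~Chapoton. On posets and polytopes attached to arbors. arXiv:2503.04247, 2025.

\bibitem[Def20]{Counting} C.~Defant. Counting 3-stack-sortable permutations. \textit{J. Combin. Theory Ser. A}, 172:105209, 2020.

\bibitem[Def23]{Fertilitopes} C.~Defant. Fertilitopes. \textit{Discrete Comput. Geom.}, 70, 2023.

\bibitem[Def26]{Logconcave} C.~Defant. Log-concavity in Narayana transforms and stack-sorting fibers. arXiv:2611.13479, 2026.

\bibitem[Ngu24]{Nguyen} S.~Nguyen. An identity involving $h$-polynomials of poset associahedra and type B Narayana polynomials. arXiv:2407.04517, 2024.

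\bibitem[NS23]{NS} S.~Nguyen and A.~Sack. Poset associahedra and stack-sorting. arXiv:2310.02512, 2023.

\bibitem[Sze24]{Szego} G.~Szeg\H{o}. \"Uber eine Eigenschaft der Exponentialreihe. \textit{Sitzungsber. Berl. Math. Ges.}, 23:50--64, 1924.

\bibitem[Tha26]{Thawinrak} W.~Thawinrak. On support enumerators of polymatroids. arXiv:2611.35499, 2026.

\bibitem[Wes90]{West} J.~West. \textit{Permutations with forbidden subsequences and stack-sortable permutations}. PhD thesis, Massachusetts Institute of Technology, 1990.

\bibitem[Zho26]{Zhong} Y.~Zhong. Gamma-positivity of support enumerators of preorders. arXiv:2611.16858, 2026.

\end{thebibliography}

\end{document}
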